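\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\rmA}{\mathrm{A}}
\newcommand{\rmQ}{\mathrm{Q}}
\DeclareMathOperator{\ccp}{CCP}
\DeclareMathOperator{\OpSys}{OpSys}
\DeclareMathOperator{\PoNCConv}{PoNCConv}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Duality for nonunital operator systems]{A direct proof of the duality theorem for nonunital operator systems}
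\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kennedy, Kim and Manor that possibly nonunital operator systems are dual to pointed compact nc (noncommutative) convex sets. The original proof passes to the unitization, applies the unital duality theorem, and then uses the nc separation theorem in the bidual.

We work directly with the evaluation map and apply the ordinary Hahn--Banach separation theorem twice, once to recover the matrix order and once to show that the map is onto. No representation, extension or separation theorem from the theory of operator systems is used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%
\section{Introduction}
%%%

A self-adjoint space of Hilbert space operators carries matrix norms and matrix cones, whether or not it contains the identity. Such spaces were axiomatized by Choi and Effros \cite{CE1977} when the identity is present, and by Werner \cite{Wer2002} in general. They are called operator systems.

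Unital operator systems also have a geometric description, which descends from Kadison's representation theorem \cite{Kad1951}. Webster and Winkler \cite{WW1999} showed that they are dual to compact matrix convex sets, and Davidson and Kennedy \cite{DK2019} showed that they are dual to compact nc convex sets. Kennedy, Kim and Manor \cite{KKM2021} extended the duality to all operator systems. The purpose of this paper is to give a direct and elementary proof of their theorem.

We begin with the objects involved. The nc quasistate space $\rmQ(S)$ of an operator system $S$ consists of the completely contractive completely positive maps from $S$ into finite and infinite matrix algebras, with the zero map as a base point. In the other direction, a compact nc convex set $K = \sqcup K_n$ and a point $z \in K_1$ determine an operator system $\rmA(K,z)$, whose elements are the continuous affine nc functions $a$ on $K$ with $a(z) = 0$. The pair $(K,z)$ is called pointed when the only nc quasistates on $\rmA(K,z)$ are the point evaluations.

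The two statements below make up the main theorem of \cite{KKM2021}. We will prove them in Section \ref{sec:duality}.

\begin{introtheorem} \label{thm:A}
For every operator system $S$, evaluation is a completely isometric complete order isomorphism from $S$ onto $\rmA(\rmQ(S))$. Up to isomorphism, the pointed compact nc convex sets are exactly the nc quasistate spaces of operator systems.
\end{introtheorem}

\begin{introtheorem} \label{thm:B}
The functors $\rmQ$ and $\rmA$ form a dual equivalence between the category $\OpSys$ of operator systems and the category $\PoNCConv$ of pointed compact nc convex sets.
\end{introtheorem}

The only previous proof that we know of is the one in \cite[Section 4]{KKM2021}. Later work, such as \cite{HKM2023}, quotes the result. An earlier correspondence of a similar kind, for matrix convex sets with a distinguished extreme point, was described by Fuller, Hartz and Lupini \cite{FHL2018}, also by way of a unitization.

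The proof in \cite{KKM2021} has three substantial inputs. The first is Werner's theorem that the unitization $S^\sharp$ is a unital operator system to which nc quasistates extend. The second is the unital duality theorem, which rests in turn on the Choi--Effros representation theorem. The third is the nc form of the Effros--Winkler separation theorem \cite{EW1997}, applied in $S^{**}$.

We will use none of these, for the following reasons. The matrix norms are recovered by unwinding the definition of an operator system (Lemma \ref{lem:unitization}). To recover the matrix order, any positive multiple of a separating map is as good as any other. Hence the normalization, which is the delicate part of the Effros--Winkler theorem, is not required, and it suffices to rearrange a scalar functional as a matrix (Proposition \ref{prop:order}). Surjectivity is a question about ordinary affine functions on $K_1$ (Proposition \ref{prop:density}). The isomorphism $S^\sharp \cong \rmA(K)$, from which the original proof starts, then comes out as a consequence.

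The simplification lies in the route, and the individual devices are classical. The passage from functionals on $\calM_n(S)$ to maps into $\calM_n$ is taken from \cite{CE1977} (see also \cite[Chapters 6 and 13]{Pau2002}). Approximating an affine function by separating graphs is a standard step towards Kadison's theorem (see \cite[Section I.1]{Alf1971} and \cite[Section 4]{Phe2001}). Reduction to the first level is used in the unital setting in \cite{WW1999,DK2019}.

In Sections \ref{sec:operator-systems} and \ref{sec:pointed} we recall the definitions from \cite{KKM2021}. Section \ref{sec:scalar} is not needed for Theorems \ref{thm:A} and \ref{thm:B}. It checks that the definition of the unitization in \cite{KKM2021} agrees with the formulation by scalar functionals, so that the proof is self-contained under either convention.

%%%
\section{Preliminaries on operator systems} \label{sec:operator-systems}
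%%%

In this section we will state the definition of an operator system and rewrite it in a convenient form.

For a nonzero cardinal $n$, let $H_n$ be a Hilbert space of dimension $n$, with $H_n = \C^n$ for $n \in \N$. Let $\calM_{m,n}$ be the space of bounded operators from $H_n$ to $H_m$, and let $\calM_n = \calM_{n,n}$. A subscript $h$ indicates the self-adjoint part of a space.

\begin{definition}
A {\em matrix ordered operator space} is an operator space $E$ with an involution that is isometric on every $\calM_n(E)$, together with closed convex cones $P_n \subseteq \calM_n(E)_h$ such that $P_n \cap -P_n = \{0\}$ and $\beta^* P_k \beta \subseteq P_n$ for $k,n \in \N$ and $\beta \in \calM_{k,n}$.
\end{definition}

A linear map is {\em ccp} if it is self-adjoint, completely contractive and completely positive. Self-adjointness is part of the usual meaning of complete positivity in this setting (see e.g.\ \cite[Section 2]{Ng2022}). We write $\ccp(E,\calM_m)$ for the set of ccp maps $x : E \to \calM_m$. Maps are applied to matrices entrywise, so for $s \in \calM_n(E)$, the operator $x(s) = [x(s_{ij})]$ acts on $\C^n \otimes H_m$.

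The following combines \cite[Definitions 2.7 and 2.10]{KKM2021}.

\begin{definition} \label{defn:operator-system}
The {\em partial unitization} of a matrix ordered operator space $E$ is $E^\sharp = E \oplus \C$, with unit $(0,1)$. A pair $(s,\alpha) \in \calM_n(E)_h \oplus (\calM_n)_h$ is declared positive when $\alpha \geq 0$ and
\begin{equation} \label{eq:cone}
x(\alpha_\epsilon^{-1/2} s \alpha_\epsilon^{-1/2}) \geq -1 \quad \text{for all } \epsilon > 0 \text{ and } x \in \ccp(E,\calM_n),
\end{equation}
where $\alpha_\epsilon = \alpha + \epsilon 1_n$. The order unit norm of $s \in \calM_n(E)$ in $\calM_n(E^\sharp)$ is
\[
\|s\|_\sharp = \inf\{r > 0 : (\tilde{s}, r 1_{2n}) \geq 0\}, \quad \text{where} \quad \tilde{s} = \begin{bmatrix} 0 & s \\ s^* & 0 \end{bmatrix}.
\]
We call $E$ an {\em operator system} if it is complete and $\|s\|_\sharp = \|s\|$ for all $n \in \N$ and $s \in \calM_n(E)$.
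\end{definition}

Operator systems and ccp maps form the category $\OpSys$. Its isomorphisms are the completely isometric complete order isomorphisms.

\begin{lemma} \label{lem:unitization}
Let $E$ be a matrix ordered operator space. A self-adjoint pair $(s,\alpha) \in \calM_n(E^\sharp)$ is positive if and only if
\[
x(s) + \alpha \otimes 1_m \geq 0 \quad \text{for all } m \text{ and all } x \in \ccp(E,\calM_m).
\]
Consequently, $\|s\|_\sharp = \sup_x \|x(s)\|$ for every $s \in \calM_n(E)$, the supremum being over the same maps.
\end{lemma}

\begin{proof}
Conjugate \eqref{eq:cone} by $\alpha_\epsilon^{1/2} \otimes 1_n$ and let $\epsilon \to 0$. This shows that positivity of $(s,\alpha)$ is equivalent to the stated condition for $m = n$, the requirement $\alpha \geq 0$ being the case $x = 0$.

Suppose this holds, and let $x \in \ccp(E,\calM_m)$ and $\xi \in \C^n \otimes H_m$ for arbitrary $m$. Choose a partial isometry $v : \C^n \to H_m$ whose range contains the $n$ components of $\xi$, and put $\eta = (1_n \otimes v^*)\xi$. Since $v^* x v \in \ccp(E,\calM_n)$,
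\[
\langle (x(s) + \alpha \otimes 1_m)\xi, \xi \rangle = \langle ((v^* x v)(s) + \alpha \otimes 1_n)\eta, \eta \rangle \geq 0.
\]
The norm formula follows because $x(\tilde{s}) + r1 \geq 0$ exactly when $\|x(s)\| \leq r$.
\end{proof}

%%%
\section{Pointed noncommutative convex sets} \label{sec:pointed}
%%%

In this section we will describe the geometric side of the duality, following \cite{DK2019} and \cite[Section 3]{KKM2021}.

\subsection{Noncommutative convex sets}

For an operator space $F$, we identify $\calM_n(F^*)$ with the completely bounded maps from $F$ to $\calM_n$ and give it the point-weak* topology. The level $n$ runs over the nonzero cardinals. It is customary to bound it by a large infinite cardinal, and the choice of bound plays no role below.

\begin{definition}
A {\em compact nc convex set} over $F^*$ is a graded set $K = \sqcup K_n$, with each $K_n \subseteq \calM_n(F^*)$ compact, that is closed under
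\begin{enumerate}
\item {\em direct sums} $\sum \alpha_i x_i \alpha_i^*$ of bounded families $\{x_i\}$, where the $\alpha_i$ are isometries with $\sum \alpha_i \alpha_i^* = 1$, and
\item {\em compressions} $\beta^* x \beta$, where $\beta$ is an isometry.
\end{enumerate}
An {\em affine nc map} is a map that preserves levels, direct sums and compressions. It is {\em continuous} if it is continuous on each level. The space of continuous affine nc maps from $K$ to $\sqcup \calM_n$ is denoted by $\rmA(K)$.
\end{definition}

The involution and the matrix order on $\rmA(K)$ are defined pointwise, and $\|a\| = \sup_{x \in K} \|a(x)\|$ for $a \in \calM_n(\rmA(K))$. The next observation is standard (compare \cite[Section 2.5]{DK2019}). Applied to real and imaginary parts, it shows that these norms are finite.

\begin{lemma} \label{lem:level-one}
If $a \in \rmA(K)$ is self-adjoint, then $a|_{K_1}$ is a continuous real affine function on the compact convex set $K_1$, and $\|a\| = \sup_{x \in K_1} |a(x)|$.
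\end{lemma}

\begin{proof}
A convex combination of $x,y \in K_1$ is a compression of $x \oplus y$, which gives the first claim. A unit vector $\xi \in H_n$ is an isometry from $\C$ to $H_n$. Hence for $x \in K_n$ we have $\xi^* x \xi \in K_1$ and
\begin{equation} \label{eq:level-one}
\langle a(x)\xi, \xi \rangle = a(\xi^* x \xi).
\end{equation}
Since $a(x)$ is self-adjoint, the second claim follows.
\end{proof}

\begin{remark}
Continuity is sometimes phrased using the point-strong topology, as in \cite[Definition 3.6]{KKM2021}. This gives the same affine nc maps. Indeed, both topologies are induced by the functions in $\rmA(K)$, and they agree on $K_1$. If an affine nc map $\theta : K \to L$ is continuous on $K_1$ and $a \in \rmA(L)$, then \eqref{eq:level-one}, applied to $a \circ \theta$, shows that $a \circ \theta$ is bounded and weak* continuous. Thus $a \circ \theta \in \rmA(K)$, and $\theta$ is continuous in both senses.
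\end{remark}

\subsection{Pointed noncommutative convex sets}

By a {\em pair} $(K,z)$ we mean a compact nc convex set $K$ with a point $z \in K_1$. A morphism of pairs is a continuous affine nc map preserving the base point. We put
\[
\rmA(K,z) = \{a \in \rmA(K) : a(z) = 0\}.
\]
This space is closed under adjoints and uniform limits, so it is a complete matrix ordered operator space. For $x \in K$, the evaluation $\delta_x(a) = a(x)$ is ccp on $\rmA(K,z)$. Lemma \ref{lem:unitization} therefore gives $\|a\| = \sup_x \|\delta_x(a)\| \leq \|a\|_\sharp \leq \|a\|$ for every matrix $a$ over $\rmA(K,z)$. Hence $\rmA(K,z)$ is an operator system.

\begin{definition}
The {\em nc quasistate space} of a matrix ordered operator space $E$ is the pair $\rmQ(E) = (K,0)$, where $K_n = \ccp(E,\calM_n)$. Its points are called {\em nc quasistates}.
\end{definition}

Here $K$ is a compact nc convex set over $E^*$. Direct sums and compressions of ccp maps are ccp, and each $K_n$ is a closed subset of a product of weak* compact balls.

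The last definition we require is \cite[Definition 3.14]{KKM2021}.

\begin{definition}
A pair $(K,z)$ is a {\em pointed compact nc convex set} if each nc quasistate on $\rmA(K,z)$ equals $\delta_x$ for some $x \in K$. These pairs and their morphisms form the category $\PoNCConv$.
\end{definition}

%%%
\section{Categorical duality} \label{sec:duality}
%%%

In this section we will prove Theorems \ref{thm:A} and \ref{thm:B}. The tool is the classical separation theorem: if $C$ is a nonempty closed convex subset of a real locally convex space and $u \notin C$, then there is a continuous linear functional $f$ with $f(u) < \inf f(C)$.

\subsection{The evaluation map}

Let $E$ be a matrix ordered operator space and let $(K,0) = \rmQ(E)$. Each $s \in E$ defines a function $\hat{s} \in \rmA(K,0)$ by $\hat{s}(x) = x(s)$. The {\em evaluation map} $s \mapsto \hat{s}$ is clearly ccp.

We first record the correspondence of Choi and Effros \cite{CE1977}. Let $e_{ij}$ denote the matrix units in $\calM_n$. For a finite matrix $\beta \in \calM_{k,n}$, put $\vec{\beta} = \sum_{p,i} \beta_{pi}\, e_p \otimes e_i \in \C^k \otimes \C^n$. The length of $\vec{\beta}$ is the Hilbert--Schmidt norm of $\beta$, so $\|\beta\| \leq \|\vec{\beta}\|$.

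\begin{lemma} \label{lem:rearrange}
Let $n \in \N$ and let $f$ be a self-adjoint positive contractive functional on $\calM_n(E)$. Then $y(t) = [f(e_{ij} \otimes t)]_{i,j}$ defines a point $y \in K_n$, and
\begin{equation} \label{eq:rearrange}
\langle y(t)\vec{\beta}, \vec{\gamma} \rangle = f(\gamma^* t \beta) \quad \text{for } k \in \N,\ t \in \calM_k(E),\ \beta,\gamma \in \calM_{k,n}.
\end{equation}
\end{lemma}

\begin{proof}
Both sides of \eqref{eq:rearrange} equal $\sum_{p,q,i,j} \overline{\gamma_{pi}}\, f(e_{ij} \otimes t_{pq})\, \beta_{qj}$. Taking $\gamma = \beta$ shows that $y$ is self-adjoint and completely positive. It is completely contractive because $|f(\gamma^* t \beta)| \leq \|\vec{\gamma}\| \|t\| \|\vec{\beta}\|$.
\end{proof}

The first separation argument recovers the order. The statement is known (see \cite[Lemma 2.4]{Ng2011}).

\begin{proposition} \label{prop:order}
If $s \in \calM_n(E)_h$ and $\hat{s} \geq 0$, then $s \geq 0$.
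\end{proposition}

\begin{proof}
Suppose $s \notin P_n$. Since $P_n$ is a closed convex cone, there is a bounded real functional $f$ on $\calM_n(E)_h$ that is nonnegative on $P_n$ and has $f(s) < 0$. Extend $f$ complex linearly to $\calM_n(E)$ and scale it to have norm one. The point $y \in K_n$ from Lemma \ref{lem:rearrange} satisfies $\langle y(s)\vec{1}_n, \vec{1}_n \rangle = f(s) < 0$. Hence $\hat{s}(y) \not\geq 0$.
\end{proof}

The second separation argument takes place entirely on the first level.

\begin{proposition} \label{prop:density}
The evaluation map has dense range in $\rmA(K,0)$.
\end{proposition}

\begin{proof}
It suffices to approximate a self-adjoint $a \in \rmA(K,0)$. Let $X$ be the real space of bounded self-adjoint functionals on $E$ with the weak* topology. Its continuous linear functionals are the evaluations at elements of $E_h$. By Lemma \ref{lem:level-one}, the set
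\[
\{(x - y,\ a(x) - a(y)) : x,y \in K_1\} \subseteq X \times \R
\]
is compact and convex. For $\epsilon > 0$ it does not contain $(0,\epsilon)$, so there are $s \in E_h$ and $\lambda \in \R$ such that
\[
\lambda(a(x) - a(y)) - (x - y)(s) < \lambda \epsilon \quad \text{for all } x,y \in K_1.
\]
Taking $x = y$ shows that $\lambda > 0$, so we may assume $\lambda = 1$. Then $b = a - \hat{s}$ satisfies $b(x) - b(y) < \epsilon$ for all $x,y \in K_1$. Since $b(0) = 0$, we have $|b| < \epsilon$ on $K_1$. By Lemma \ref{lem:level-one}, $\|a - \hat{s}\| \leq \epsilon$.
\end{proof}

We can now deduce \cite[Theorems 4.5 and 4.8]{KKM2021}.

\begin{theorem} \label{thm:representation}
Let $S$ be an operator system and let $(K,0) = \rmQ(S)$. The evaluation map is an isomorphism from $S$ onto $\rmA(K,0)$. Moreover, $(s,\alpha) \mapsto \hat{s} + \alpha 1$ is a unital complete order isomorphism from $S^\sharp$ onto $\rmA(K)$.
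\end{theorem}

\begin{proof}
By Lemma \ref{lem:unitization}, $\|\hat{s}\| = \|s\|_\sharp = \|s\|$ for $s \in \calM_n(S)$. Since $S$ is complete, the evaluation map has closed range, so it is onto by Proposition \ref{prop:density}. If $\hat{s} \geq 0$, then $s = s^*$ by injectivity, and $s \geq 0$ by Proposition \ref{prop:order}. This proves the first assertion. The second map is bijective because $\rmA(K) = \rmA(K,0) \oplus \C 1$, and Lemma \ref{lem:unitization} says that it is a complete order isomorphism.
\end{proof}

\subsection{The dual equivalence}

The next result completes the proof of Theorem \ref{thm:A}.

\begin{corollary} \label{cor:pointed}
For a pair $(K,z)$, the following conditions are equivalent:
\begin{enumerate}
\item $(K,z)$ is a pointed compact nc convex set.
\item The map $\delta : x \mapsto \delta_x$ is an isomorphism from $(K,z)$ onto $\rmQ(\rmA(K,z))$.
\item $(K,z)$ is isomorphic to $\rmQ(S)$ for some operator system $S$.
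\end{enumerate}
\end{corollary}

\begin{proof}
(1) $\Rightarrow$ (2) The map $\delta$ is a morphism of pairs because every $a \in \rmA(K,z)$ is continuous, affine and zero at $z$. It is onto by (1). If $K$ lies over $F^*$, then the functions $x \mapsto x(u) - z(u)1$, for $u \in F$, belong to $\rmA(K,z)$ and separate the points of each $K_n$. Hence $\delta$ is bijective, and $\delta^{-1}$ is continuous by compactness. Applying $\delta$ to both sides of the required identities shows that $\delta^{-1}$ preserves compressions and direct sums. Here the preimages of the summands form a bounded family, since they are compressions of a single point.

(2) $\Rightarrow$ (3) Take $S = \rmA(K,z)$.

(3) $\Rightarrow$ (1) Condition (1) is invariant under isomorphism of pairs, so we may assume $(K,z) = \rmQ(S)$. Given an nc quasistate $\mu$ on $\rmA(K,z)$, define $x \in K$ by $x(s) = \mu(\hat{s})$. Then $\delta_x(\hat{s}) = \mu(\hat{s})$ for all $s \in S$, so $\mu = \delta_x$ by Theorem \ref{thm:representation}.
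\end{proof}

Both constructions act on morphisms by composition. For a ccp map $\varphi : S \to T$ and a morphism of pairs $\theta : (K,z) \to (L,w)$, put
\[
\rmQ(\varphi)(y) = y \circ \varphi \quad \text{and} \quad \rmA(\theta)(a) = a \circ \theta,
\]
where $y$ is an nc quasistate on $T$ and $a \in \rmA(L,w)$. Then $\rmQ(\varphi)$ is a morphism of pairs and $\rmA(\theta)$ is ccp. In view of Corollary \ref{cor:pointed}, we have contravariant functors $\rmQ : \OpSys \to \PoNCConv$ and $\rmA : \PoNCConv \to \OpSys$. The following is Theorem \ref{thm:B}, which is \cite[Theorem 4.9]{KKM2021}.

\begin{theorem}
The evaluation maps $S \to \rmA(\rmQ(S))$ and the maps $\delta : (K,z) \to \rmQ(\rmA(K,z))$ are natural isomorphisms. Thus $\rmQ$ and $\rmA$ form a dual equivalence between $\OpSys$ and $\PoNCConv$.
\end{theorem}

\begin{proof}
The maps are isomorphisms by Theorem \ref{thm:representation} and Corollary \ref{cor:pointed}. They are natural because
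\begin{align*}
\rmA(\rmQ(\varphi))(\hat{s})(y) &= y(\varphi(s)) = \widehat{\varphi(s)}(y), \\
\rmQ(\rmA(\theta))(\delta_x)(a) &= a(\theta(x)) = \delta_{\theta(x)}(a). \qedhere
\end{align*}
\end{proof}

%%%
\section{Scalar description of the unitization} \label{sec:scalar}
%%%

In \cite{Wer2002}, the inequality \eqref{eq:cone} is tested against positive contractive functionals on $\calM_n(E)$ rather than ccp maps into $\calM_n$. In this section we will check that the two tests agree, so that they define the same operator systems. This fact is known and was not used above. The argument adapts those of Effros and Ruan \cite{ER1993} and Effros and Winkler \cite{EW1997} (compare \cite[Lemma 2.4]{Ng2011}).

\begin{proposition}
Let $E$ be a matrix ordered operator space and let $s \in \calM_n(E)_h$. The following conditions are equivalent:
\begin{enumerate}
\item $f(s) \geq -1$ for every self-adjoint positive contractive functional $f$ on $\calM_n(E)$.
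\item $x(s) \geq -1$ for every $x \in \ccp(E,\calM_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) $\Rightarrow$ (2) Take $f(t) = \langle x(t)\xi,\xi \rangle$ for unit vectors $\xi \in \C^n \otimes \C^n$.

(2) $\Rightarrow$ (1) Given $f$, let $C$ be the set of matrices $\beta^*\beta - f(\beta^* t \beta)1_n$, where $k \in \N$, $\beta \in \calM_{k,n}$ and $t \in \calM_k(E)_h$ is a contraction. Stacking the matrices $\beta$ and taking direct sums of the matrices $t$ shows that $C$ is a convex cone. It contains no negative definite matrix, since $f(\beta^* t \beta) \leq \|\beta^*\beta\|$. Separating $C$ from the open cone of negative definite matrices and normalizing, we obtain a state $\omega$ on $\calM_n$ that is nonnegative on $C$.

Let $\rho = [\omega(e_{ij})]$, which is positive with trace one, and let $y$ be the map from Lemma \ref{lem:rearrange}. For $\beta$ and $t$ as above,
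\[
\langle y(t)\vec{\beta},\vec{\beta} \rangle = f(\beta^* t \beta) \leq \omega(\beta^*\beta) = \langle (1_k \otimes \rho)\vec{\beta},\vec{\beta} \rangle.
\]
Hence $\pm y(t) \leq 1_k \otimes \rho$. For $\epsilon > 0$, put $\rho_\epsilon = \rho + \epsilon 1_n$. The completely positive map $x = \rho_\epsilon^{-1/2} y \rho_\epsilon^{-1/2}$ is contractive on self-adjoint matrices over $E$, and passing from $t$ to $\tilde{t}$ shows that it is completely contractive. By (2), $y(s) \geq -1_n \otimes \rho_\epsilon$. Evaluating at the vector $\vec{1}_n$ gives $f(s) \geq -1 - n\epsilon$. Since $\epsilon$ was arbitrary, (1) follows.
\end{proof}

\end{document}
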